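\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\logit}{logit}

\begin{document}

\begin{center}
\begin{LARGE}
The Wright--Fisher model beyond class--dependent\\[3pt]
and eventually constant fitness landscapes
\end{LARGE}

\bigskip
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
\noindent
We study the invariant measure of the Wright--Fisher model with mutation and selection on words of length $\ell$, when the population size and the inverse mutation rate are of order $\ell$. Dalmau showed that a critical curve governs the formation of a quasispecies if the fitness depends only on the distance to the master sequence and is constant beyond a fixed distance. We remove both restrictions. Genotypes at the same distance may have different fitnesses, taken from a closed set of measure zero. At a large distance $k$, the fitness need only be equivalent to a nonincreasing sequence $B(k)$ such that
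$$B(k+\lceil\ln k\rceil)/B(k)\,\longrightarrow\,1\,.$$
This includes landscapes decaying to $0$, which have no error threshold in an infinite population. The scale $\ln k$ is optimal: there are monotone landscapes for which this ratio is eventually as close to $1$ as we wish and no critical curve exists. For monotone class--dependent landscapes whose ratio tends to $0$, the quasispecies always forms.
\end{abstract}

\section{Introduction}
Consider $m$ individuals whose genotypes are words of length $\ell$ over an alphabet with $\kappa$ letters. One genotype, the master sequence, is fitter than all the others, and at each birth every letter is miscopied with probability $q$. Eigen~\cite{Eigen} found that an infinite population may gather around the master sequence, in a cloud of mutants now called a quasispecies, and that this cloud dissolves when $q$ exceeds an error threshold. A finite population must in addition be large enough. When $\ell q\to a$ and $m/\ell\to\alpha$, the two requirements merge into one inequality, $\alpha\psi(a)>\ln\kappa$. It compares the lifetime $e^{m\psi(a)}$ of a quasispecies with the time $\kappa^\ell$ needed to find the master sequence again.

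This picture is due to Cerf, who established it on the sharp peak landscape for the Moran model~\cite{CerfM} and the Wright--Fisher model~\cite{CerfWF}. The distribution of the quasispecies was obtained in~\cite{DWF}, and Berger~\cite{Berger} refined the threshold for the Moran model. The monograph~\cite{book} gives an account of the subject. To our knowledge, the most general landscapes for which the critical curve has been established are those of Dalmau~\cite{D}. There the fitness is a function of the Hamming distance to the master sequence, and this function is eventually constant. Functions that merely converge have been treated for infinite populations~\cite{CD,DEigen}. We improve the main theorem of~\cite{D} in three ways.

\textbf{No symmetry.} The fitness may vary inside each Hamming class, and it may depend on $\ell$. For instance, each class may be given its own finite list of values, distributed among its genotypes in any manner. The numbers of individuals in the classes then no longer form a Markov chain.

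\textbf{No flat tail.} The fitness may converge to a positive limit arbitrarily slowly. It may also decay to $0$, for example like $k^{-p}$ or $e^{-\sqrt k}$ at distance $k$. In this second case an infinite population has no error threshold~\cite{WK,CD}. We show that a finite population still has a critical curve, with the same constant $\ln\kappa$.

\textbf{The optimal decay.} What matters is the fitness lost over $\ln k$ further mutations. If this loss is negligible, the critical curve exists. For monotone class--dependent landscapes, if the loss is total, the quasispecies always forms. In between there may be no critical curve at all. Haigh's study of Muller's ratchet~\cite{Haigh} suggests this scale: when each mutation costs a fraction $s$ of the fitness, the best class holds about $me^{-a/s}$ individuals, so it is lost when $s$ is small compared to $1/\ln m$.

Section~\ref{model} describes the model. Section~\ref{result} states the results and outlines the proofs, which occupy the rest of the paper.

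\section{The model}\label{model}
Let $\cA$ be an alphabet with $\kappa\geq2$ letters, let $d$ be the Hamming distance on $\cA^\ell$, and fix $w^*\in\cA^\ell$. The class of a genotype $u$ is $|u|=d(u,w^*)$, and its fitness is $A_\ell(u)>0$. The mutation matrix is
$$M(u,v)\,=\,\Big(\frac{q}{\kappa-1}\Big)^{d(u,v)}(1-q)^{\ell-d(u,v)}\,.$$
The Wright--Fisher process $(X_n)_{n\geq0}$ takes values in $(\cA^\ell)^m$. Given $X_n$, the $m$ individuals of $X_{n+1}$ are independent. Each one picks a parent in $X_n$ with probability proportional to its fitness, and then mutates according to $M$. We write $P_X$ for the law of the process started from $X$, and $\mu$ for its invariant probability measure. We denote by $\eta_n$ the empirical measure of $X_n$, and by $D_n$ the smallest class present in $X_n$.

The parameters $m$ and $q$ are functions of $\ell$. We let $\ell\to\infty$ along an infinite set of integers, with
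$$\ell q\to a\in\,]0,+\infty[\,,\qquad m/\ell\to\alpha\in\,]0,+\infty[\,.$$
The next two assumptions hold throughout. The quantities $\sigma,A_\pm,B$ do not depend on $\ell$.

\textbf{Master sequence.} We have $A_\ell(w^*)=\sigma$ and, for $u\neq w^*$,
$$0<A_-(|u|)\leq A_\ell(u)\leq A_+(|u|)\,,\qquad\text{where}\quad\sup_{k\geq1}A_+(k)<\sigma\,.$$

\textbf{Background.} There is a positive nonincreasing sequence $B$ such that $A_-(k)/B(k)$ and $A_+(k)/B(k)$ tend to $1$. We set $b=\lim B(k)\in[0,\sigma[\,$.

Two further assumptions are used only where they are mentioned.

\textbf{(S) Slow decay.} The ratio $B(k+\lceil\ln k\rceil)/B(k)$ tends to $1$.

\textbf{(N) Null set of values.} The values of $A_\ell$ that exceed $be^a$ lie in a closed set of Lebesgue measure zero which does not depend on $\ell$.

Assumption (S) is automatic when $b>0$. Assumption (N) is automatic when the values taken on each class lie in a finite set which depends on the class but not on $\ell$.

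Since the classes do not determine the fitness, we need a finer notion of type. A \emph{limit landscape} consists of the following objects.

$\bullet$ A compact metric space $\Om$, with a continuous class function $|\cdot|:\Om\to\N\cup\{\infty\}$. We write $\Om_k$, $\Om_{\leq k}$, $\Om_{>k}$ for the corresponding sets, which are open and closed when $k$ is finite. The sets $\Om_0=\{*\}$ and $\Om_\infty=\{\infty\}$ are single points.

$\bullet$ A Feller Markov kernel $Q$ on $\Om$, which sends $\Om_k$ into $\Om_{k+1}$ and fixes $\infty$.

$\bullet$ A continuous function $A:\Om\to[0,\sigma]$.

Let $Q_\ell$ be the kernel of the simple random walk on $\cA^\ell$. We say that the landscapes $A_\ell$ \emph{converge} to $(\Om,Q,A)$ if there are class--preserving maps $\pi_\ell:\cA^\ell\to\Om$ such that every point of $\Om$ is the limit of a sequence $\pi_\ell(u_\ell)$ and, for every continuous function $f$,
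\begin{equation}\label{conv}
\|A_\ell-A\circ\pi_\ell\|_\infty\to0\,,\qquad
\|Q_\ell(f\circ\pi_\ell)-(Qf)\circ\pi_\ell\|_\infty\to0\,.
\end{equation}
In this case $A(*)=\sigma$, $A(\infty)=b$, and $A_-(k)\leq A\leq A_+(k)$ on $\Om_k$.

A class--dependent landscape $A_\ell(u)=A(|u|)$ converges, with $\Om=\N\cup\{\infty\}$ and $Q$ the shift. In general, convergence costs only the extraction of a subsequence, as we prove in appendix~\ref{applim}.

\begin{proposition}\label{extract}
Every sequence of landscapes satisfying the two standing assumptions has a convergent subsequence.
\end{proposition}

From now on we suppose that the landscapes converge. Let $\cD$ be the compact set of the probability measures on $\Om$, with a distance $\dist$ for the weak topology, and let $\cD^*=\cD\setminus\{\delta_\infty\}$. We denote by $Z(X)\in\cD$ the image under $\pi_\ell$ of the empirical measure of $X$, and we set $Z_n=Z(X_n)$. We write $x(f)$ for $\int f\,dx$ and $x(\omega)$ for $x(\{\omega\})$. Define
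$$M_\infty=e^{a(Q-I)}\,,\qquad Lf=A\cdot M_\infty f\,,\qquad \phi(x)=x(A)\,,\qquad G(x)=\frac{xL}{\phi(x)}\,.$$
The map $G:\cD^*\to\cD^*$ is continuous, and it describes the evolution of an infinite population. Under $M_\infty$ the class increases by a Poisson variable of parameter $a$. Hence, for each $K$, there is a constant $C$ such that
\begin{equation}\label{poisson}
xL^n(\Om_{\leq K})\,\leq\,C(n+1)^K(\sigma e^{-a})^n\,,\qquad x\in\cD,\ n\geq0\,.
\end{equation}

\begin{proposition}\label{ds}
Suppose that $\lambda=\sigma e^{-a}>b$. The measure
$$\delta_*+\sum_{n\geq0}\lambda^{-n-1}(\delta_*L-\lambda\delta_*)L^n$$
is finite. Its normalization $\rho$ is a fixed point of $G$, with $\phi(\rho)=\lambda$, $\rho(*)>0$ and $\rho(\infty)=0$. For every $\gamma>0$, we have $G^n(x)\to\rho$ uniformly on $\{x:x(*)\geq\gamma\}$.
\end{proposition}
\begin{proof}
Choose $\lambda'<\lambda$ larger than $b$ and $e^{-a}\sup A_+$, and choose $K$ such that $A\leq\lambda'$ on $\Om_{>K}$. Let $(\xi_t)$ be the Markov chain with kernel $M_\infty$, started from $\omega\neq*$. The probability that exactly $i$ of the points $\xi_0,\dots,\xi_{n-1}$ lie in $\Om_{\leq K}$ is at most $C(n+1)^Ke^{-ai}$. Therefore
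$$L^n1(\omega)\,=\,E\prod_{t<n}A(\xi_t)\,\leq\,C(n+1)^{K+1}\lambda'^{\,n}\,.$$
The positive measure $\delta_*L-\lambda\delta_*$ does not charge $*$, so the series converges. Its partial sums, with $\delta_*$ included, are the measures $\lambda^{-n}\delta_*L^n$. Thus $\lambda^{-n}xL^n$ converges in total variation to $x(*)$ times the measure of the statement, uniformly in $x$. All the claims follow.
\end{proof}

We set $\rho_k=\rho(\Om_k)$. For a class--dependent landscape, these numbers form the quasispecies distribution computed in~\cite{CD}.

\section{Main results}\label{result}
Let $H$ be the relative entropy. For $x\in\cD^*$ and $y\in\cD$, the cost of the step $(x,y)$ is
$$V_1(x,y)\,=\,H\big(y\,|\,G(x)\big)\,.$$
This function is lower semicontinuous, and it vanishes exactly when $y=G(x)$. The cost of a path $(x_t)$ is $\sum V_1(x_t,x_{t+1})$. An \emph{$\e$--chain} is a finite sequence of steps $(x_t,y_{t+1})$, $0\leq t<n$, such that
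$$\dist(\rho,x_0)\leq\e\,,\qquad \dist(y_t,x_t)\leq\e\quad(0<t<n)\,,\qquad \dist(y_n,\delta_\infty)\leq\e\,.$$
We set $\psi(a)=0$ if $\sigma e^{-a}\leq b$, and otherwise
$$\psi(a)\,=\,\sup_{\e>0}\ \inf_{\e\text{--chains}}\ \sum_{0\leq t<n}V_1(x_t,y_{t+1})\,.$$
This quasipotential depends only on $a$ and on the limit landscape. Let $\nu_k$ be the law under $\mu$ of the proportions of the classes $0,\dots,k$.

\begin{theorem}\label{main}
We have $\psi(a)>0$ if and only if $\sigma e^{-a}>b$. Under {\rm(S)}, $\psi(a)$ is finite.

$\bullet$ If $\alpha\psi(a)>\ln\kappa$, then $Z(X)$ converges to $\rho$ in $\mu$--probability. In particular, $\nu_k\to\delta_{(\rho_0,\dots,\rho_k)}$ for every $k$.

$\bullet$ If {\rm(S)} and {\rm(N)} hold and $\alpha\psi(a)<\ln\kappa$, then, for any $\e>0$ and any sets $\Gamma_\ell\subset\cA^\ell$ with at most $\kappa^{(1-\e)\ell}$ elements,
\begin{equation}\label{avoid}
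\mu\big(\text{some individual belongs to }\Gamma_\ell\big)\,\longrightarrow\,0\,.
\end{equation}
In particular, $\nu_k\to\delta_0$ for every $k$. Under {\rm(S)} alone, \eqref{avoid} holds for all small enough $\alpha$.
\end{theorem}

For class--dependent landscapes, both (N) and the convergence are automatic.

\begin{corollary}\label{cor}
Let $A_\ell(u)=A(|u|)$, where $A$ is positive and $A(0)>\sup_{k\geq1}A(k)$. Suppose that $A$ has a positive limit or, more generally, that it is equivalent to a nonincreasing sequence satisfying {\rm(S)}. Then $\psi$ is finite and, for every $k$,
$$\nu_k\to\delta_0\quad\text{if}\quad\alpha\psi(a)<\ln\kappa\,,\qquad
\nu_k\to\delta_{(\rho_0,\dots,\rho_k)}\quad\text{if}\quad\alpha\psi(a)>\ln\kappa\,.$$
\end{corollary}

The main theorem of~\cite{D} is the case where $A$ is eventually constant. The two functions $\psi$ then agree, since they locate the same transition. One might hope that the dichotomy holds for every monotone landscape, if $\psi$ is allowed to be infinite. It does hold on both sides of the scale $\ln k$, but it fails at that scale.

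\begin{theorem}\label{sharp}
Consider landscapes $A_\ell(u)=A(|u|)$, with $A$ positive and nonincreasing and $A(0)>A(1)$.

$\bullet$ If $A(k+\lceil\ln k\rceil)/A(k)\to0$, then $\psi(a)=+\infty$ for every $a$. Hence $\nu_k\to\delta_{(\rho_0,\dots,\rho_k)}$ for all $a,\alpha,k$.

$\bullet$ For all $a,c>0$ there is such a landscape, satisfying
$$\ln\frac{A(k)}{A(k+1)}\,\leq\,\frac{c}{\ln k}\qquad(k\geq2)\,,$$
and a nonempty open interval of values of $\alpha$ for which both $\delta_0$ and $\delta_{\rho_0}$ are limit points of $\nu_0$ as $\ell$ runs through $\N$. For this landscape, no function $\psi$ makes the dichotomy true.
\end{theorem}

Thus, in (S), the limit $1$ cannot be replaced by a lower bound $1-\e$, and $\ln k$ cannot be replaced by any $o(\ln k)$. We do not treat the equality $\alpha\psi(a)=\ln\kappa$, and we do not know whether a sharp threshold always exists without (N).

As in~\cite{CerfWF,D}, we compare a persistence time with a discovery time, and we estimate the first by the methods of Freidlin and Wentzell~\cite{FW,Kifer}. Three features of~\cite{D} are lost, and each needs a substitute.

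$\bullet$ The state space is no longer finite dimensional. We work with measures on $\Om$ (section~\ref{ldp}), and we show that any finite set of types can be introduced in the population at a negligible cost (section~\ref{seed}).

$\bullet$ The map $G$ may have infinitely many fixed points. We sort them by their mean fitness (section~\ref{away}). Two paths whose mean fitnesses are close for a long time can be joined at a cost proportional to the gap. Under (N), the sum of these costs is arbitrarily small (section~\ref{pers}).

$\bullet$ Selection never stops, even far from $w^*$. However, a family cannot have more than $m$ members. If the fitness is nearly constant over distances of order $\ln m$, this forces every ancestral line to behave like the neutral mutation walk on the exponential scale (section~\ref{neutral}).

Theorem~\ref{main} is proved in sections~\ref{super} and~\ref{sub}, and theorem~\ref{sharp} in sections~\ref{steep} and~\ref{counter}.

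\textbf{Notation.} Inequalities on the process are meant for $\ell$ large enough. An event holds with high probability if its probability tends to $1$, uniformly over the initial populations under consideration. We often write $\psi$ for $\psi(a)$. For $\theta,\theta'\in[0,1]$, $H(\theta'|\theta)$ is the relative entropy of the corresponding Bernoulli laws, and $\logit\theta=\ln(\theta/(1-\theta))$.

\section{Large deviations principle}\label{ldp}
\begin{proposition}\label{LD}
Let $\cC\subset\cD^*$ and $\cC'\subset\cD$ be compact, and let $U\subset\cD$ be open.

{\rm(a)} We have
$$\limsup\frac1m\ln\sup_{Z(X)\in\cC}P_X(Z_1\in\cC')\,\leq\,-\min_{\cC\times\cC'}V_1\,.$$

{\rm(b)} Suppose that every point of $\cC$ is joined to $U$ by a path of cost less than $c$. Then there are an integer $h$ and a neighborhood $U_0$ of $\cC$ such that $P_X(\exists\,n\leq h:Z_n\in U)\geq e^{-mc}$ whenever $Z(X)\in U_0$.

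{\rm(c)} If $G^n(\cC)\subset U$, there is $c>0$ such that $P_X(Z_n\notin U)\leq e^{-cm}$ whenever $Z(X)\in\cC$.
\end{proposition}
\begin{proof}
Suppose that, along a subsequence, the initial populations satisfy $Z(X)\to x\in\cD^*$. Then $Z_1$ is the empirical measure of $m$ independent variables with a common law $p_\ell$. By~\eqref{conv} and~\eqref{expo} in appendix~\ref{appmut}, $p_\ell\to G(x)$. For $f$ continuous,
$$\frac1m\ln E_X\big(e^{mZ_1(f)}\big)\,=\,\ln p_\ell(e^f)\,\longrightarrow\,\ln G(x)(e^f)\,.$$
The limit is finite and G\^ateaux differentiable, and exponential tightness holds because $\cD$ is compact. Under these conditions, the abstract G\"artner--Ellis theorem gives a large deviations principle whose rate function is the Legendre transform of the limit, here $V_1(x,\cdot)$; see \cite[corollary 4.6.14 and lemma 6.2.13]{DZ}.

Claim (a) follows by extracting a convergent subsequence of initial points. Next, let $x\in\cD^*$ and $y\in U$ satisfy $V_1(x,y)<c$. Then $P_X(Z_1\in U)\geq e^{-mc}$ for $Z(X)$ in some neighborhood of $x$, since otherwise a subsequence would contradict the large deviations lower bound. We apply this backwards along a path, and we cover $\cC$ by finitely many of the neighborhoods so obtained. This gives (b).

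For $n=1$, claim (c) is (a) with $\cC'=\cD\setminus U$. For larger $n$ we use induction, with a compact neighborhood of $G^{n-1}(\cC)$ in $\cD^*$ which $G$ maps into $U$.
\end{proof}

We shall build cheap paths by mixing two paths. For $y\in\cD$, set
$$J(y)\,=\,y\big(\ln(\sigma/A)\big)\,\in\,[0,+\infty]\,.$$
By Jensen's inequality, $\phi(y)\geq\sigma e^{-J(y)}$.

\begin{lemma}\label{mix}
Let $x,y\in\cD^*$, $x',y'\in\cD$, $0<\theta<1$ and $0<\theta'\leq1$. Set $z=(1-\theta)x+\theta y$ and $z'=(1-\theta')x'+\theta'y'$, and define $\hat\theta$ by $\logit\hat\theta=\logit\theta+\ln(\phi(y)/\phi(x))$. Then
$$V_1(z,z')\,\leq\,H(\theta'|\hat\theta)+(1-\theta')V_1(x,x')+\theta'V_1(y,y')\,.$$
If $\theta'<1$ and $\Delta=|\logit\theta'-\logit\hat\theta|$, then $H(\theta'|\hat\theta)\leq\frac12\Delta^2e^{\Delta}\theta'(1-\theta')$. Finally, $V_1(y,y)\leq a+J(y)$.
\end{lemma}
\begin{proof}
We have $G(z)=(1-\hat\theta)G(x)+\hat\theta G(y)$. The right side of the first inequality is the relative entropy of two measures on $\{0,1\}\times\Om$ whose second marginals are $z'$ and $G(z)$, and taking marginals decreases the relative entropy. The second inequality is Taylor's formula for $g(t)=\ln(1+e^t)$ at $\logit\theta'$, together with $|g'''|\leq g''$. The third follows from $G(y)\geq e^{-a}(A/\sigma)\,y$.
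\end{proof}

\section{Time spent away from the fixed points}\label{away}
In this section $\sigma e^{-a}>b$. We show that, along a chain of bounded cost, the mean fitness is frequently almost constant.

\begin{lemma}\label{fixed}
If an orbit of $G$ stays in a compact subset of $\cD^*$, its closure contains a fixed point. Every fixed point $y\in\cD^*$ satisfies $e^a\phi(y)\in A(\Om)$ and $\phi(y)\geq b$.
\end{lemma}
\begin{proof}
By Birkhoff's recurrence theorem, the closure contains a point $y$ such that $G^{n_j}(y)\to y$ for some $n_j\to\infty$. Let $k<\infty$ be the lowest class charged by $y$. On $\Om_k$, the measure $yL^n$ equals $(e^{-a}A)^ny$. Hence the mean of $A$ under $G^n(y)(\,\cdot\,|\,\Om_k)$ tends to the essential supremum of $A$ for $y(\,\cdot\,|\,\Om_k)$. By recurrence, $e^{-a}A$ equals a constant $\lambda>0$, $y$--almost everywhere on $\Om_k$. Comparing the masses of $\Om_k$, we get $\lambda^{-n_j}yL^{n_j}\to y$.

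Set $v=\lambda^{-1}yL-y$. Then, weakly,
$$\lambda^{-n_j}vL^{n_j}\to v\,,\qquad \sum_{t<n_j}\lambda^{-t}vL^t\,=\,\lambda^{-n_j}yL^{n_j}-y\,\to\,0\,.$$
Both sequences are bounded in total variation, being differences of positive measures of bounded mass. Suppose that $v\neq0$, and let $v'$ be its restriction to the lowest class, possibly $\infty$, on which it is not the zero measure. On this class, $\lambda^{-n}vL^n=g^nv'$ for a function $g\geq0$. The first sequence is bounded, so $g\leq1$ almost everywhere for $|v'|$. It converges to $v'$, so $g=1$ almost everywhere. The second sequence then equals $n_jv'$ on this class, which is absurd. Thus $yL=\lambda y$, so $y$ is fixed and $\phi(y)=\lambda\in e^{-a}A(\Om)$.

This argument applies to every fixed point $y$. Moreover, $y=G(y)$ charges $\Om_{>K}$ for every $K$, and $\phi(y)\,y(\Om_{>K})=yL(\Om_{>K})\geq y(\Om_{>K})\min_{\Om_{>K}}A$. Letting $K\to\infty$ gives $\phi(y)\geq b$.
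\end{proof}

Let $\cK\subset\cD^*$ be compact, and let $I_1,\dots,I_N$ be disjoint open intervals covering the compact set
\begin{equation}\label{values}
\big\{\ln\phi(y):y\in\cK,\ G(y)=y\big\}\,.
\end{equation}
Fix an integer $T$. A \emph{window of color $i$} in a chain is a set of $2T+1$ consecutive times $t\geq1$ at which $\ln\phi(x_t)\in I_i$.

\begin{lemma}\label{window}
For every $c>0$ there are $T'$ and $\e>0$ with the following property. In any $\e$--chain, a stretch of $T'$ consecutive steps, with all its points $x_t$ in $\cK$ and with cost at most $c$, contains a window.
\end{lemma}
\begin{proof}
Otherwise, take $T'=j^2$ and $\e=1/j$. We find $j$ consecutive steps of a $1/j$--chain, in $\cK$, with no window and with cost at most $c/j$. By diagonal extraction and lower semicontinuity, they converge to an infinite orbit of $G$ in $\cK$. This orbit comes arbitrarily close to a fixed point, so it contains a window, by continuity of $G$. The intervals being open, so do the approximating stretches. This is a contradiction.
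\end{proof}

\begin{lemma}\label{positive}
We have $\psi(a)>0$.
\end{lemma}
\begin{proof}
Otherwise there are $1/j$--chains whose costs tend to $0$. Start each of them from the last time at which $x_t(*)\geq\rho(*)/2$, and extract a limit as above. We obtain an orbit of $G$ which starts in $\{x(*)\geq\rho(*)/2\}$, and which either reaches $\delta_\infty$ or stays afterwards in $\{x(*)\leq\rho(*)/2\}$. Both cases contradict proposition~\ref{ds}.
\end{proof}

\section{Creating enough copies of a genotype}\label{seed}
\begin{lemma}\label{copies}
Let $\omega_1,\dots,\omega_p$ be distinct points of finite class, and let $\e>0$. There is $\gamma>0$, depending only on $\e,p,a$ and on a lower bound for the ratios $A(\omega_i)/\sigma$, with the following property. For every $K$, every neighborhood $U$ of the compact set
$$\cC_\gamma\,=\,\{x\in\cD:x(\omega_i)\geq\gamma,\ 1\leq i\leq p\}\,,$$
and every $X$ with $D_0\leq K$, we have $P_X(Z_n\in U)\geq e^{-\e m}$ at time $n=1+\lceil\log_2(\gamma m)\rceil$.
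\end{lemma}
\begin{proof}
Choose genotypes $u_i$ with $\pi_\ell(u_i)\to\omega_i$. Their classes are bounded, so they are all present in $X_1$ with probability at least $\ell^{-C'}$, for some constant $C'$.

Take $\gamma\leq1/(4p)$, and suppose that each $u_i$ has at least $j$ copies, where $j\leq\gamma m$. A child then has genotype $u_i$ with probability at least $cj/m$, where $c\in\,]0,1[$ depends only on $a$ and on the lower bound. Hence each $u_i$ has at least $2j$ copies in the next generation with probability at least
$$\frac{m!}{((2j)!)^p\,(m-2jp)!}\Big(\frac{cj}{m}\Big)^{2jp}\Big(1-\frac{cjp}{m}\Big)^{m}\,\geq\,\Big(\frac c4\Big)^{2jp}e^{-2cjp}\,=\,e^{-Cj}\,.$$
We multiply these bounds over the powers of two $j<\gamma m$. At time $n$, each $u_i$ has at least $\gamma m$ copies with probability at least $\ell^{-C'}e^{-2C\gamma m}$. On this event $Z_n\in U$. It suffices to take $2C\gamma<\e$.
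\end{proof}

For $x\in\cD$, let $W(x)$ be the infimum of the numbers $c>0$ with the following property: for every neighborhood $U$ of $x$ and every $K$, there is a constant $C$ such that
$$P_X\big(\exists\,n\leq C\ln m:Z_n\in U\big)\,\geq\,e^{-mc}\qquad\text{whenever }D_0\leq K\,.$$
The function $W$ is lower semicontinuous. By proposition~\ref{LD}(b),
\begin{equation}\label{triangle}
W(y)\,\leq\,W(x)+V_1(x,y)\,.
\end{equation}

\begin{proposition}\label{enter}
Suppose that $\sigma e^{-a}>b$. For every $R>0$ there is a constant $C_R$ such that
$$W\big((1-\theta)\rho+\theta y\big)\,\leq\,C_R\,\theta\qquad\text{whenever}\quad J(y)\leq R,\quad 0<\theta\leq1/2\,.$$
In particular, $W(\rho)=0$.
\end{proposition}
\begin{proof}
The measure $y$ is a limit of measures carried by finitely many points of finite class and satisfying $J\leq R+1$. Indeed, if $b>0$, the function $\ln(\sigma/A)$ is continuous. If $b=0$, then $y(\infty)=0$, and we first condition $y$ on $\Om_{\leq K}$ with $K$ large. Since $W$ is lower semicontinuous, we may assume that $y$ is such a measure.

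Let $\e>0$, and apply lemma~\ref{copies} to $*$ and the atoms of $y$. Let $x\in\cC_\gamma$. Set $\theta_t=2^{t-n}\theta$ for $0\leq t\leq n$, with $n$ so large that $\theta_0\leq\gamma/2$, and define
$$x_0=\frac{x-\theta_0y}{1-\theta_0}\,,\qquad x_t=G^t(x_0)\,,\qquad z_t=(1-\theta_t)x_t+\theta_ty\,.$$
Then $z_0=x$ and $x_0(*)\geq\gamma/2$. By proposition~\ref{ds}, $z_n\to(1-\theta)\rho+\theta y$ as $n\to\infty$, uniformly in $x$. Lemma~\ref{mix} gives
$$V_1(z_t,z_{t+1})\,\leq\,\theta_{t+1}\big(\tfrac12\Delta_t^2e^{\Delta_t}+a+R+1\big)\,,\qquad \Delta_t=\ln4+R+1+\ln\frac{\sigma}{\phi(x_t)}\,.$$
There is a time $t_\gamma$, independent of $x$ and $n$, after which $\phi(x_t)\geq\sigma e^{-a-1}$. The steps after $t_\gamma$ cost at most $C_R\theta$ in total. Before $t_\gamma$ we have $\phi(x_t)\geq\sigma x_t(*)\geq\sigma e^{-at}\gamma/2$, so these steps cost $O(2^{-n})$. By proposition~\ref{LD}(b), the value of $W$ is at most $C_R\theta+2\e$. We let $\e\to0$. The last claim follows by lower semicontinuity.
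\end{proof}

\section{Persistence time}\label{pers}
We show that the population remains near $w^*$ for a time of order $e^{m\psi}$. The lower bound needs neither (S) nor (N).

\begin{proposition}\label{stay}
Let $0<v<\psi$. There are a neighborhood $U$ of $\rho$ and an integer $K$ such that, if $Z_0\in U$, then with high probability $D_n\leq K$ for all $n\leq e^{mv}$.
\end{proposition}
\begin{proof}
Choose $v'\in\,]v,\psi[\,$, and $\e<\dist(\rho,\delta_\infty)/2$ such that every $\e$--chain costs more than $v'$. Let $U$ be the open ball of radius $\e/2$ around $\rho$, and let $\cC_0$ be the closed ball of radius $\e$ around $\delta_\infty$. Cover $\cD\setminus\cC_0$ by compact sets $\cC_1,\dots,\cC_N\subset\cD^*$ of diameter at most $\e/2$. Choose $K$ such that every measure carried by $\Om_{>K}$ belongs to $\cC_0$. Let $\tau$ be the hitting time of $\cC_0$. Before $\tau$ we have $D_n\leq K$, so it suffices to bound $P_X(\tau\leq e^{mv})$.

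Fix $\gamma>0$ with $v+N\gamma<v'$. Since $W(\rho)=0$, from any time before $\tau$ the process visits $U$ within $\ell$ steps with probability at least $e^{-\gamma m/2}$. Hence, with high probability, it never spends $e^{\gamma m}$ consecutive steps outside $U$ before $\tau\wedge e^{mv}$.

Suppose that this event occurs and that $\tau\leq e^{mv}$. Let $t_0$ be the last visit to $U$ before $\tau$. For $t_0\leq t<\tau$, choose $i(t)\geq1$ with $Z_t\in\cC_{i(t)}$, and set $i(\tau)=0$. We erase the loops of this sequence: $i_1=i(t_0)$, $t_j$ is the last time with index $i_j$, and $i_{j+1}=i(t_j+1)$. We reach $i_{p+1}=0$ for some $p\leq N$, and
\begin{equation}\label{cells}
Z_{t_j}\in\cC_{i_j}\,,\qquad Z_{t_j+1}\in\cC_{i_{j+1}}\,,\qquad 1\leq j\leq p\,.
\end{equation}
Since $\cC_{i_1}$ meets $U$, any choice of steps in the sets $\cC_{i_j}\times\cC_{i_{j+1}}$ is an $\e$--chain. By proposition~\ref{LD}(a) and the Markov property, for given indices and times the event~\eqref{cells} has probability at most $e^{-mv'}$. The number of choices for the indices and for $t_0,\dots,t_p$ is $O(e^{m(v+N\gamma)})$. A union bound completes the proof.
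\end{proof}

For the upper bound, we must turn chains into true paths. Let $\cK\subset\cD^*$ be a compact convex set containing $\rho$. A path $(x_t)_{t\leq n}$, indexed by all the integers up to $n$, is called \emph{admissible} if, as $t\to-\infty$, we can write $x_t=(1-\theta_t)\rho+\theta_ty_t$ with $\theta_t\to0$ and $J(y_t)$ bounded. By proposition~\ref{enter} and~\eqref{triangle}, $W(x_n)$ is then at most the cost of the path.

\begin{lemma}\label{join}
Let $R>0$ and $0<s\leq1$. The following holds for all large enough $T$. Let $(x_t)_{t\leq T}$ be an admissible path in $\cK$. Let $(y_t)_{-T\leq t\leq n}$, $n\geq T$, be a path such that $J(y_{-T})\leq R$ and
$$y_t\in\cK\,,\qquad |\ln\phi(x_t)-\ln\phi(y_t)|\leq s\qquad\text{for }|t|\leq T\,.$$
Then there is an admissible path $(z_t)_{t\leq n}$, lying in $\cK$ for $t\leq T$ and equal to $y_t$ for $t\geq T$, whose cost is at most the sum of the two costs plus $20s$.
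\end{lemma}
\begin{proof}
Set $y_t=y_{-T}$ for $t<-T$. For $t<T$, let $z_t=(1-\theta_t)x_t+\theta_ty_t$, where $\logit\theta_t=st$. For $t\geq T$, let $z_t=y_t$. This path is admissible because $J$ is affine. We bound its extra cost with lemma~\ref{mix}.

Since $\phi$ is bounded below on $\cK$, the steps before time $-T$ add at most $C\sum_{t\leq-T}\theta_t$, where $C$ depends only on $a,R,\cK$. The step from $T-1$ to $T$ adds at most $e^{-s(T-2)}$. Both terms tend to $0$ as $T\to\infty$. For the steps in between we have $\Delta\leq2s$, so they add at most
$$2e^2s^2\sum_{t}\theta_t(1-\theta_t)\,\leq\,2e^2s^2\Big(\frac1s+\frac14\Big)\,<\,19s\,.$$
This proves the lemma.
\end{proof}

\begin{proposition}\label{leave}
Suppose that {\rm(N)} holds, that $B(k)/B(k+1)$ is bounded and that $\psi<\infty$. For every $K$ and $\e>0$, and for every $X$,
$$P_X\big(\exists\,n\leq\ell:D_n>K\big)\,\geq\,e^{-m(\psi+\e)}\,.$$
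\end{proposition}
\begin{proof}
We may assume that $D_0\leq K$. Suppose first that $\sigma e^{-a}>b$. Let $0<\delta<\rho(*)/4$ and $\cK=\{x:x(\Om_{\leq K})\geq\delta\}$.

\emph{Choice of the constants.} The hypothesis on $B$ gives $A(\omega)/A(\omega')\leq C^{1+|\omega'|-|\omega|}$ for $|\omega|\leq|\omega'|<\infty$. The Poisson law has all exponential moments, so $G(x)(\sigma/A)$ is bounded over $x\in\cK$. (If $b=0$, the point $\infty$ does not contribute to $G(x)$.) The entropy inequality $J(y)\leq V_1(x,y)+\ln G(x)(\sigma/A)$ therefore gives a number $R$ such that
\begin{equation}\label{Jbound}
x\in\cK,\quad V_1(x,y)\leq\psi+1\qquad\Longrightarrow\qquad J(y)\leq R\,.
\end{equation}
By lemma~\ref{fixed} and (N), the set~\eqref{values} has measure zero. We cover it by disjoint open intervals $I_1,\dots,I_N$ of total length at most $\delta$. We choose $T$ such that lemma~\ref{join} holds with $s=|I_i|$ for every $i$, and we take $T'$ from lemma~\ref{window} with $c=\psi+1$.

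\emph{Shortening the chains.} Take a $1/j$--chain of cost at most $\psi+1/j$, and put $2T+2$ steps $(\rho,\rho)$ in front of it. Stop it at the first $n$ such that $y_n(\Om_{\leq K})\leq2\delta$. For $j$ large, this time exists and $x_t\in\cK$ for $t<n$. We consider the windows contained in $\{1,\dots,n-1\}$. The first one is $E_1=\{1,\dots,2T+1\}$.

Given $E_p$, let $E'_p$ be the last window of the same color, and let $E_{p+1}$ be the first window after $E'_p$, if there is one. The windows $E_1,E_2,\dots$ have distinct colors, and windows of distinct colors are disjoint. Whenever $E_p$ and $E'_p$ are disjoint, we erase the steps that lead from the end of $E_p$ to the beginning of $E'_p$. At most $N+1$ pieces remain. By lemma~\ref{window}, their total length is bounded independently of $j$.

Along a subsequence of $j$, the lengths of the pieces and the colors are constant, and the pieces converge, as do the points just before them. The limits are true paths, of total cost at most $\psi$. The first starts at $\rho$, and it becomes admissible when extended by $\rho$ in the past. Each of the others starts at a point where $J\leq R$, by~\eqref{Jbound}. At each cut, $\ln\phi$ lies in the same interval $\overline{I_i}$ for $2T+1$ times on either side, and distinct cuts have distinct indices $i$.

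\emph{Joining the pieces.} We apply lemma~\ref{join} at each cut in turn. A joining leaves the window of the next cut unchanged, because windows of distinct colors are disjoint. We obtain an admissible path of cost at most $\psi+20\delta$, whose last step $(x,y)$ satisfies $x\in\cK$ and $y(\Om_{>K})\geq1-2\delta$. Put $g=G(x)(\Om_{>K})$. Then
$$W(x)+V_1(x,y)\leq\psi+20\delta\,,\qquad V_1(x,y)\geq H\big(y(\Om_{>K})\,|\,g\big)\geq(1-2\delta)\ln\frac1g-\delta'\,,$$
where $\delta'=-2\delta\ln(2\delta)-(1-2\delta)\ln(1-2\delta)$. For $\delta$ small enough, $W(x)+\ln(1/g)<\psi+\e/2$. When $Z_n$ is close enough to $x$, each child has class larger than $K$ with probability at least $ge^{-\e/2}$. The result follows from the definition of $W$.

\emph{The case $\sigma e^{-a}\leq b$.} Now $b>0$, so the fitness is bounded below by a positive constant. Lemma~\ref{copies}, applied with $p=1$ and $\e/3$, gives one value of $\gamma$ for all the points of finite class. Let $T$ be large and let $s=T^{-2/3}$. Choose $\omega$ of finite class $|\omega|>K$ such that $A\geq be^{-s/2}$ on this class and above. Given $z_0$ with $z_0(\omega)\geq\gamma$, let $z_{t+1}$ be proportional to $\exp(s1_{\Om_{>K}})\,G(z_t)$.

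Each step costs at most $s^2$, so $T$ steps cost at most $T^{-1/3}$. Before normalization, the descendants of $\omega$ have mass at least $\gamma(be^{s/2})^T$ at time $T$. Thus, by~\eqref{poisson},
$$z_T(\Om_{\leq K})\,\leq\,C\gamma^{-1}(T+1)^Ke^{-T^{1/3}/2}\,.$$
Let $\delta>0$ and take $T$ large. By proposition~\ref{LD}(b), the process reaches $\{x:x(\Om_{\leq K})<\delta\}$ in $O(\ln m)$ steps with probability at least $e^{-2\e m/3}$. From there, a child has class at most $K$ with probability $O(\delta)+(K+1)q$. For $\delta$ small, no child does so with probability at least $e^{-\e m/3}$.
\end{proof}

\section{The nearly neutral phase}\label{neutral}
We now study the populations which are far from $w^*$. We first bound the discovery time from above.

\begin{lemma}\label{discover}
For every $\beta>\ln\kappa$ and every $X$,
\begin{equation}\label{disc}
P_X\big(\exists\,n\leq\ell^2:D_n=0\big)\,\geq\,e^{-\beta\ell}\,.
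\end{equation}
\end{lemma}
\begin{proof}
Fix an integer $T$ and $\e>0$. Choose $K$ such that $|\ln(A_\pm(k)/B(k))|\leq\e$ for $k>K$, and let $\tau$ be the first time at which $D_t\leq K$. Set $n=T\ell$ and $h_t(u)=M^{n-t}(u,w^*)$. By~\eqref{power}, $h_t$ is a nonincreasing function of the class, as is $B$. On $\{t<\tau\}$, Chebyshev's association inequality gives
$$E\big(\eta_{t+1}(h_{t+1})\,|\,X_t\big)\,=\,\frac{\eta_t(A_\ell h_t)}{\eta_t(A_\ell)}\,\geq\,e^{-2\e}\,\frac{\eta_t(Bh_t)}{\eta_t(B)}\,\geq\,e^{-2\e}\eta_t(h_t)\,.$$
We have $h_t\leq1$, and $\eta_n(h_n)=0$ on $\{\tau>n\}$. Using~\eqref{mixing}, we obtain
$$P_X(\tau\leq n)\,\geq\,E_X\big(\eta_{n\wedge\tau}(h_{n\wedge\tau})\big)\,\geq\,e^{-2\e T\ell}(1-e^{-aT})^\ell\kappa^{-\ell}\,.$$
At time $\tau+1$, a master sequence is present with probability at least $\ell^{-C}$. We take $T$ large, and then $\e$ small.
\end{proof}

The remaining estimates rest on one observation. Suppose that $m$ independent children each belong to a set $\cN$ with probability $p'$, and to a subset $\cY\subset\cN$ with probability $p$. Given $|\cN|$, the variable $|\cY|$ is binomial with parameters $|\cN|$ and $p/p'$. With the convention $0/0=0$, it follows that
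\begin{equation}\label{ratio}
E\big(|\cY|/|\cN|\big)\,\leq\,p/p'\,.
\end{equation}
The mean fitness of the population cancels in the quotient $p/p'$.

Set $r=\lceil\ell^{1/4}\rceil$. We use (S) only through the next two consequences, in which $c_0=c_0(a)>0$ is a constant fixed in the proof of lemma~\ref{cross}.

\textbf{(S1)} $\limsup_k B(k)/B(k+\lceil\ln k\rceil)\leq e^{c_0}$.

\textbf{(S2)} For every $R$, the ratio $A_\ell(u)/A_\ell(v)$ tends to $1$, uniformly over the pairs such that $|u|>r$ and $d(u,v)\leq R\ln\ell$.

To derive (S2), we iterate (S) a bounded number of times, since $\ln\ell=O(\ln r)$.

\begin{lemma}\label{cross}
Assume {\rm(S1)}. For every $\e>0$ there is $K$ such that, whenever $D_0>K$,
$$P_X\big(\exists\,n\leq\ell:D_n\geq5r\big)\,\geq\,e^{-\e m}\,.$$
\end{lemma}
\begin{proof}
Choose an integer $R\geq1$ such that a Poisson variable of parameter $a$ is at most $R$ with probability larger than $e^{-a/8}$. Set $c_0=a/(10R\lceil1+4/a\rceil)$. Let $K<k<5r$ and $n=\lceil(4/a)\ln k\rceil$. If $K$ is large, (S1) shows that any two fitnesses in the classes $k,\dots,k+Rn$ differ by a factor of at most $e^{a/8}$. We suppose that $D_0\geq k$, and we estimate the probability of emptying the class $k$.

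Let $M'(u,\cdot)$ be $M(u,\cdot)$ conditioned on $\{v:|v|\geq|u|\wedge(k+1)\}$, and let $P'$ be the law of the process with mutation matrix $M'$. The conditioning event has probability at least $(1-q)^{k+1}$, so $M\geq(1-q)^{k+1}M'$. Under $P'$, no class below $k$ appears.

Let $Y_t$ count the individuals of $X_t$ in the class $k$, and let $N_t$ count those in the classes $k,\dots,k+Rt$. Recall that $kq\to0$. Under $P'$, only a parent in the class $k$ can have a child in this class, and it does so with probability $e^{-a}+o(1)\leq e^{-3a/4}$. A child of a parent counted in $N_t$ is counted in $N_{t+1}$ with probability at least $e^{-a/8}$. By~\eqref{ratio},
$$E'\big(Y_{t+1}/N_{t+1}\,|\,X_t\big)\,\leq\,e^{-a/2}\,Y_t/N_t\,,\qquad t<n\,.$$
Hence $E'(Y_n/N_n)\leq k^{-2}$, and $Y_n/N_n\leq2k^{-2}$ with $P'$--probability at least $1/2$. A child of $X_n$ is in the class $k$ with probability at most $Y_n/N_n$. Therefore
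$$P_X(D_{n+1}>k)\,\geq\,\tfrac12\,(1-2k^{-2})^m\,(1-q)^{m(k+1)(n+1)}\,.$$
The product of these bounds over $K<k<5r$ is at least $\exp(-4m/K-O(r^2\ln\ell))$, and the total time is $O(r\ln\ell)$. Since $r^2\ln\ell=o(m)$, it suffices to take $K$ large.
\end{proof}

The next lemma compares the ancestral lines with the neutral mutation walk. We say that a population meets a set $\Gamma$ if one of its individuals belongs to $\Gamma$.

\begin{lemma}\label{lineage}
Assume {\rm(S2)} and let $0<\e<1$. For $\ell$ large enough, for all $X$, $n\geq1$ and $\Gamma\subset\cA^\ell$,
$$P_X\big(D_0,\dots,D_{n-1}>r,\ X_n\text{ meets }\Gamma\big)\,\leq\,m^2e^{\e n}\max_{u\in X}M^n(u,\Gamma)^{1-\e}\,.$$
\end{lemma}
\begin{proof}
Set $\delta=\e/(3+2a)$ and $\Lambda=(\ln m)/\delta$. Choose $R$ such that a birth involves at most $R$ mutations with probability at least $e^{-\delta}$. Fix genotypes $u_0,\dots,u_n$ with $|u_t|>r$ for $t<n$, and let $S=\sum_{t<n}d(u_t,u_{t+1})$. We bound the probability that some individual of $X_n$ has the ancestral line $u_0,\dots,u_n$.

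Give the step from $t$ to $t+1$ the weight $1+d(u_t,u_{t+1})$. Cut the time interval into blocks, closing a block as soon as its weight reaches $\Lambda$. There are at most $1+(n+S)/\Lambda$ blocks. Consider a block running from $t_0$ to $t_1$. Let $\cY_{t_0}=\cN_{t_0}$ be the set of the individuals of $X_{t_0}$ with genotype $u_{t_0}$. For $t_0\leq t<t_1$, define the next sets as follows.

$\bullet$ $\cY_{t+1}$ consists of the children of $\cY_t$ with genotype $u_{t+1}$.

$\bullet$ $\cN_{t+1}$ consists of $\cY_{t+1}$ and of the children of $\cN_t$ born with at most $R$ mutations.

For $t<t_1$, every member of $\cN_t$ is within distance $(R+1)\Lambda$ of $u_t$. By (S2), its fitness is at least $e^{-\delta}A_\ell(u_t)$. Conditionally on the past, \eqref{ratio} gives
$$E\Big(\frac{|\cY_{t+1}|}{|\cN_{t+1}|}\Big)\,\leq\,e^{2\delta}M(u_t,u_{t+1})\,\frac{|\cY_t|}{|\cN_t|}\,.$$
Since $|\cN_{t_1}|\leq m$, the set $\cY_{t_1}$ is nonempty with probability at most $m\prod_{t_0\leq t<t_1}e^{2\delta}M(u_t,u_{t+1})$, given the past up to $t_0$. The ancestral line can exist only if this happens in every block. As $m^{1/\Lambda}=e^\delta$, its probability is at most
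$$m\,e^{3\delta n+\delta S}\prod_{t<n}M(u_t,u_{t+1})\,.$$
We sum over the at most $m$ values of $u_0$ and over the paths ending in $\Gamma$. For the Markov chain with kernel $M$, we have $E(e^S)=(1+(e-1)q)^{\ell n}\leq e^{2an}$. H\"older's inequality bounds the sum by $m^2e^{(3+2a)\delta n}\max_{u\in X}M^n(u,\Gamma)^{1-\delta}$, which gives the result.
\end{proof}

We combine the lemma with~\eqref{mixing}, taking $T$ large and then the parameter of the lemma small. Under (S2), for every $\e>0$ there is an integer $T$ such that, for all $X$ and $\Gamma$,
\begin{equation}\label{uniform}
P_X\big(D_0,\dots,D_{T\ell-1}>r,\ X_{T\ell}\text{ meets }\Gamma\big)\,\leq\,e^{\e\ell}\,|\Gamma|\,\kappa^{-\ell}\,.
\end{equation}

\begin{corollary}\label{far}
Assume {\rm(S2)} and let $\beta<\ln\kappa$. If $D_0\geq5r$, then with high probability $D_n>r$ for all $n\leq e^{\beta\ell}$.
\end{corollary}
\begin{proof}
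The set $\Gamma=\{u:|u|\leq r\}$ has $e^{o(\ell)}$ elements. Let $\tau$ be the first time at which the population meets it. Take $T$ as in~\eqref{uniform}, with $\e<\ln\kappa-\beta$. For $n>T\ell$, we apply~\eqref{uniform} from time $n-T\ell$ and get $P_X(\tau=n)\leq e^{\e\ell+o(\ell)}\kappa^{-\ell}$. For $n\leq T\ell$, lemma~\ref{lineage} with a small enough parameter and~\eqref{return} give $P_X(\tau=n)\leq m^22^{-r/2}$. The sum of these bounds over $n\leq e^{\beta\ell}$ tends to $0$.
\end{proof}

\section{The supercritical case}\label{super}
By lemma~\ref{discover}, the next proposition implies the first alternative of theorem~\ref{main}.

\begin{proposition}\label{propsuper}
Suppose that~\eqref{disc} holds for every $X$ with some $\beta>0$, and that $\alpha\psi>\beta$. Then $Z(X)\to\rho$ in $\mu$--probability.
\end{proposition}
\begin{proof}
Choose $v<\psi$ with $\alpha v>\beta$, and take $U,K$ from proposition~\ref{stay}. Let $\cC=\{x:x(*)\geq\rho(*)/2\}$, and let $U'\subset\cC$ be an open neighborhood of $\rho$. There is $h\geq1$ such that $G^t(\cC)\subset U'$ for $t\geq h$. By proposition~\ref{LD}(c), there is $c\in\,]0,v[$ such that, starting from $\cC$, the process lies in $U'$ at all the times $h,\dots,2h$, except with probability $e^{-2cm}$. We apply this at the times $0,h,2h,\dots$ Starting from $\cC$, the process thus lies in $U'$ throughout $[h,e^{cm}]$ with high probability.

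Now start the process from $\mu$, and set $n=\lfloor e^{mv}\rfloor$. By~\eqref{disc} and $W(\rho)=0$, from any population the set $U$ is reached within $2\ell^2$ steps with probability at least $e^{-\beta\ell-o(\ell)}$. With high probability it is therefore reached before time $n/2$, and then $D_t\leq K$ for $n/2\leq t\leq n$. Using $W(\rho)=0$ again, with high probability the process visits $\cC$ during $[n-e^{cm},n-h]$. We apply the first paragraph at the first such visit. This gives $P(Z_n\in U')\to1$, and $X_n$ has law $\mu$.
\end{proof}

\section{The subcritical case}\label{sub}
Together with lemma~\ref{positive}, the next proposition completes the proof of theorem~\ref{main}.

\begin{proposition}\label{propsub}
Under {\rm(S1)}, $\psi$ is finite. Under {\rm(S1)} and {\rm(S2)}, the conclusion~\eqref{avoid} holds for all small enough $\alpha$. If {\rm(N)} holds too, it is valid whenever $\alpha\psi<\ln\kappa$.
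\end{proposition}
\begin{proof}
Call $c>0$ an \emph{escape cost} if $P_X(\exists\,n\leq2\ell:D_n\geq5r)\geq e^{-mc}$ for every $X$. Take $K$ from lemma~\ref{cross} with $\e=1$. Whatever its parent, a child has class larger than $K$ with probability at least some $p>0$. So $1+\ln(1/p)$ is an escape cost, and it does not depend on $\alpha$.

If $c$ is an escape cost and $v>c$, then with high probability $D_n\geq5r$ for some $n\leq e^{mv}$. Proposition~\ref{stay} thus forces $\psi\leq c$, and $\psi$ is finite. Moreover, (S1) implies that $B(k)/B(k+1)$ is bounded. Under (N), proposition~\ref{leave} and lemma~\ref{cross} then show that every $c>\psi$ is an escape cost.

It remains to prove~\eqref{avoid} when some escape cost satisfies $\alpha c<\ln\kappa$. Choose $\beta$ with $\alpha c<\beta<\ln\kappa$, start the process from $\mu$, and set $n=\lfloor e^{\beta\ell}\rfloor$. With high probability, $D_t\geq5r$ at some time $t\leq n/2$. By corollary~\ref{far}, with high probability $D_t>r$ for $n/2\leq t\leq n$. We apply~\eqref{uniform} from time $n-T\ell$. For every $\e'>0$,
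$$P(X_n\text{ meets }\Gamma_\ell)\,\leq\,o(1)+e^{\e'\ell}\,|\Gamma_\ell|\,\kappa^{-\ell}\,.$$
Since $X_n$ has law $\mu$, this proves~\eqref{avoid}.
\end{proof}

\section{Steep landscapes}\label{steep}
We prove the first part of theorem~\ref{sharp}. Here $\Om=\N\cup\{\infty\}$ and $b=0$. We build many barriers, all of which a chain has to cross. Let $n$ be a large integer, and set
$$s=\frac{100a}{\ln n}\,,\qquad \zeta=1-e^{-s/2}\,,\qquad w=\lceil2a/s\rceil\,,\qquad \Theta=\frac{2e^a}{\zeta}\,.$$
Call $j$ \emph{steep} if $A(j+i)\leq e^{-si}A(j)$ for $1\leq i\leq w$. For $n\leq k\leq2n$, the interval $[k,k+\lceil\ln k\rceil]$ contains a steep point. Otherwise, successive violations of the inequality lead from $k$ to a point $k'$ with $\lceil\ln k\rceil\leq k'-k\leq3\ln n$ and $A(k')\geq e^{-300a}A(k)$. This contradicts the hypothesis when $n$ is large.

Fix a steep point $j\geq n$, and let $\lambda=e^{-a}A(j)$. Define $f=0$ on $[0,j]$, $f(j+1)=1$, and
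$$f(j+i+1)\,=\,f(j+i)\min(1,\zeta i/a)\,,\qquad i\geq1\,.$$
The function $f$ is eventually constant, so it extends continuously to $\Om$. Since $t^p/p!\leq e^t$, we have $f\geq e^{-a/\zeta}\geq n^{-1/40}$ on $\Om_{>j}$. For $i\geq1$,
$$e^aM_\infty f(j+i)\,\leq\,f(j+i)\sum_{p\geq0}\frac{i(i+1)\cdots(i+p-1)}{p!}\,\zeta^p\,=\,e^{si/2}f(j+i)\,.$$
Hence $Lf\leq\lambda(1-\zeta)f$ at the points $j+1,\dots,j+w$. The same bound holds beyond $j+w$, where $M_\infty f\leq f$ and $A\leq e^{-2a}A(j)$. On $[0,j]$, we have $Lf\leq A\leq e^aL1_{[0,j]}$ and $L1_{[0,j]}\geq\lambda$.

Set $\Phi_j(x)=\Theta\,x([0,j])-x(f)$. As $\Theta=O(\ln n)$, the lower bound on $f$ gives
\begin{equation}\label{front}
\Phi_j(x)\geq0\quad\Longrightarrow\quad x([0,j])\geq n^{-1/30}\,.
\end{equation}
If $\Phi_j(x)\geq0$, the bounds on $Lf$ yield
$$xL(f)\,\leq\,\big((1-\zeta)\Theta+e^a\big)\,xL([0,j])\,=\,(\Theta-e^a)\,xL([0,j])\,.$$
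Thus $\Phi_j(G(x))\geq G(x)([0,j])$, which is at least $n^{-1/30}$ by~\eqref{front}.

Now $\Phi_j(\rho)>0>\Phi_j(\delta_\infty)$. For $\e$ small enough, every $\e$--chain therefore has a step $(x,y)$ with $\Phi_j(x)\geq0$ and $\Phi_j(y)\leq n^{-1/30}/2$. By Pinsker's inequality, this step costs at least $n^{-1/15}/(8\Theta^2)\geq n^{-1/10}$.

Choose at least $\sqrt n/3$ steep points in $[n,3n]$, at mutual distances at least $\sqrt n$. If the corresponding steps are distinct, the chain costs at least $n^{2/5}/3$. Otherwise, one step $(x,y)$ serves two points $j<j'$. Then $y([0,j'])\leq2/\Theta\leq1/2$, while~\eqref{front} and the hypothesis on $A$ give
$$G(x)(\Om_{>j'})\,\leq\,n^{1/30}\,\frac{A(j+\lfloor\sqrt n/2\rfloor)}{A(j)}+\sum_{p>\sqrt n/2}e^{-a}\frac{a^p}{p!}\,\leq\,\frac1n\,.$$
This step alone costs at least $\frac12\ln n-\ln2$. Hence $\psi\geq\frac12\ln n-\ln2$ for all large $n$, and $\psi=+\infty$. The first alternative of theorem~\ref{main} gives the convergence of $\nu_k$.

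\section{A landscape with no critical curve}\label{counter}
We prove the second part of theorem~\ref{sharp}. The key fact is that a slope of order $1/\ln\ell$ shortens the discovery time by an exponential factor. The proof uses a size--biased change of measure, in the spirit of~\cite{LPP}.

\begin{lemma}\label{gain}
Let $c>0$ and $s=c/\ln\ell$, and consider the process with fitness $A_\ell(u)=e^{-s|u|}$. There are $\beta<\ln\kappa$ and an integer $T$ such that $P_X(D_{T\ell}=0)\geq e^{-\beta\ell}$ for every $X$.
\end{lemma}
\begin{proof}
Let $T\geq2$, $n=T\ell$ and $h_t(u)=M^{n-t}(u,w^*)$. By~\eqref{power}, for $t<n$ the function $h_t$ is proportional to $e^{-\lambda_t|u|}$, with $\lambda_t>0$. Set
$$g_t\,=\,\frac{\eta_t(A_\ell h_t)}{\eta_t(A_\ell)\,\eta_t(h_t)}\,,\qquad R_t\,=\,\frac{\eta_t(h_t)}{\eta_t(h_t^{1/2})^2}\,.$$
We have $g_t\geq1$ by Chebyshev's association inequality, and $1\leq R_t\leq m$. Let $\widetilde P$ be the law under which the transition from time $t$ has density $\eta_{t+1}(h_{t+1})/(g_t\eta_t(h_t))$ with respect to the original one. By Jensen's inequality and~\eqref{mixing},
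\begin{equation}\label{tilt}
E_X\big(\eta_n(w^*)\big)\,=\,\eta_0(h_0)\,\widetilde E\prod_{t<n}g_t\,\geq\,\kappa^{-\ell}(1-e^{-aT})^\ell\exp\sum_{t<n}\widetilde E\ln g_t\,.
\end{equation}
We show that the last sum is at least $\delta\ell$, with $\delta>0$ independent of $T$. Taking $T$ large then proves the lemma. We use only the $\ell$ times such that $\ell<n-t\leq2\ell$. For these, $\lambda_t$ and $\lambda_{t+1}$ lie in a compact subset of $]0,+\infty[$ which does not depend on $T$. None of the constants below depends on $T$.

First, $g_t$ is large when $R_t$ is. The function $\Lambda(x)=\ln\eta_t(e^{-x|\cdot|})$ is convex and vanishes at $0$. Writing $\lambda=\lambda_t\geq2s$, we get
\begin{equation}\label{gR}
\ln g_t\,=\,\Lambda(\lambda+s)-\Lambda(\lambda)-\Lambda(s)\,\geq\,\frac{2s}{\lambda}\big(\Lambda(\lambda)-2\Lambda(\lambda/2)\big)\,=\,\frac{2s}{\lambda}\ln R_t\,.
\end{equation}

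Next, mutation makes $R_t$ grow. Under $M(u,\cdot)$, the ratio $h_{t+1}(v)/h_{t+1}(u)$ is a product of $\ell$ independent factors. Each factor $\xi$ takes a value $z=e^{\pm\lambda_{t+1}}$ with a probability $p\in\{q,q/(\kappa-1)\}$, and it equals $1$ otherwise. For a fixed exponent $x$,
$$\ln E(\xi^x)-x\ln E(\xi)\,=\,p\big(z^x-1-x(z-1)\big)+O(q^2)\,.$$
Since $Mh_{t+1}=h_t$, there are constants $\gamma,C>0$ such that
$$M(h_{t+1}^{1/2})\leq e^{-\gamma}h_t^{1/2}\,,\qquad M(h_{t+1}^{3/2})\leq Ch_t^{3/2}\,.$$
Let $\hat\eta=A_\ell\eta_t/\eta_t(A_\ell)$ be the law of a parent. Under $\widetilde P$, one child has the law $\hat\eta M$ biased by $h_{t+1}$, and the others have the law $\hat\eta M$. Therefore
$$\widetilde E\big(\eta_{t+1}(h_{t+1}^{1/2})\,|\,X_t\big)\,\leq\,e^{-\gamma}\hat\eta(h_t^{1/2})+\frac Cm\max_{u\in X_t}h_t(u)^{1/2}\,.$$
Chebyshev's inequality for the measure $h_t^{1/2}\eta_t$ gives $\hat\eta(h_t^{1/2})\leq g_t\eta_t(h_t^{1/2})$. Also $\max_{X_t}h_t\leq mR_t\,\eta_t(h_t^{1/2})^2$. So the right side is at most
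$$g_te^{-\gamma}\eta_t(h_t^{1/2})\big(1+C_1\sqrt{R_t/m}\,\big)\,.$$
A relative entropy is nonnegative, so $\widetilde E(\ln\eta_{t+1}(h_{t+1})\,|\,X_t)\geq\ln(g_t\eta_t(h_t))$. Applying Jensen's inequality to the denominator of $R_{t+1}$, we obtain
$$\widetilde E(\ln R_{t+1}\,|\,X_t)-\ln R_t\,\geq\,2\gamma-\ln g_t-2C_1\sqrt{R_t/m}\,.$$
We distinguish whether $R_t\leq\sqrt m$ or not, and we use~\eqref{gR} and $s\ln m\to c$:
$$\sqrt{R_t/m}\,\leq\,m^{-1/4}+\frac{2\ln R_t}{\ln m}\,\leq\,m^{-1/4}+C_2\ln g_t\,.$$
Thus $\widetilde E(\ln R_{t+1}-\ln R_t)\geq\gamma-C_3\widetilde E\ln g_t$. Summing over the $\ell$ times gives $C_3\sum\widetilde E\ln g_t\geq\gamma\ell-\ln m$. This is the bound needed in~\eqref{tilt}.
\end{proof}

We now build the landscape. We may assume that $c\leq c_0(a)$. Let $\ell_j=4^{20^j}$ for $j\geq0$. Set $A(0)=2$, $A(1)=1$ and, for $k\geq1$,
$$\ln\frac{A(k)}{A(k+1)}\,=\,
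\begin{cases}
c/\ln\ell_j&\text{if }\sqrt{\ell_j}\leq k<\ell_j\text{ for some }j\,,\\
0&\text{otherwise}\,.
\end{cases}$$
This landscape satisfies the bound of theorem~\ref{sharp}, as well as (N) and (S1) with $B=A$. By lemma~\ref{positive} and proposition~\ref{propsub}, $0<\psi(a)<\infty$. The limit landscape, and hence $\psi$, is the same along every subsequence.

Along $\ell=\ell_j^5$, the fitness is constant on the classes between $\ell^{1/5}$ and $\ell$, so (S2) holds. By proposition~\ref{propsub}, $\nu_0\to\delta_0$ if $\alpha\psi(a)<\ln\kappa$.

Along $\ell=\ell_j$, the process has the same law as that of lemma~\ref{gain} until the first time at which $D_n<\sqrt\ell$. This time is therefore at most $T\ell$ with probability at least $e^{-\beta\ell}$. At that time, an individual closest to $w^*$ has the largest fitness in the population. A given child picks it with probability at least $1/m$, and then becomes $w^*$ with probability $e^{-o(\ell)}$. Hence~\eqref{disc} holds with some positive $\beta'<\ln\kappa$. By proposition~\ref{propsuper}, $\nu_0\to\delta_{\rho_0}$ if $\alpha\psi(a)>\beta'$.

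Both limits occur when $\beta'<\alpha\psi(a)<\ln\kappa$. This completes the proof of theorem~\ref{sharp}.

\appendix
\section{Powers of the mutation matrix}\label{appmut}
Set $\vartheta=1-\kappa q/(\kappa-1)$. In the continuous--time walk with generator $Q_\ell-I$, the sites evolve independently. Comparing the laws of one site, we find
\begin{equation}\label{expo}
M=e^{a_\ell(Q_\ell-I)}\,,\qquad a_\ell=-\ell\,\frac{\kappa-1}{\kappa}\ln\vartheta\,\longrightarrow\,a\,.
\end{equation}
Expanding the exponential, we see that the second limit in~\eqref{conv} also holds for $M$ and $M_\infty$. The matrix $M^n$ is the mutation matrix with parameter $q_n=(1-1/\kappa)(1-\vartheta^n)$, that is,
\begin{equation}\label{power}
M^n(u,v)\,=\,\kappa^{-\ell}(1-\vartheta^n)^{d(u,v)}\big(1+(\kappa-1)\vartheta^n\big)^{\ell-d(u,v)}\,.
\end{equation}
Fix an integer $T\geq1$. For $\ell$ large we have $\vartheta^{T\ell}\leq e^{-aT}$, and so
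\begin{equation}\label{mixing}
\kappa^{-\ell}(1-e^{-aT})^\ell\,\leq\,M^{T\ell}(u,v)\,\leq\,\kappa^{-\ell}(1+\kappa e^{-aT})^\ell\,.
\end{equation}
Finally, let $|u|\geq5r$ and $n\leq T\ell$. The mean of $2^{-|v|}$ under $M^n(u,\cdot)$ is a product over the sites. Every factor is at most $1-q_n/2$, and it is at most $3/4$ at the sites where $u$ differs from $w^*$. By concavity, $q_n\geq nq_{T\ell}/(T\ell)$. Markov's inequality gives a constant $c=c(a,T)>0$ such that
\begin{equation}\label{return}
M^n\big(u,\{v:|v|\leq r\}\big)\,\leq\,2^r(3/4)^{5r}(1-q_n/2)^{\ell-5r}\,\leq\,2^{-r}e^{-cn}\,.
\end{equation}

\section{Existence of limit landscapes}\label{applim}
We prove proposition~\ref{extract}. The type of a genotype will record its fitness, the law of the fitness of a random neighbor, and so on. This is reminiscent of the type spaces of~\cite{MZ}.

Consider sequences $f=(f_\ell)$ of real functions on the sets $\cA^\ell$. Let $\mathcal F$ be the smallest algebra over $\mathbb Q$ of such sequences which contains $1$, $(A_\ell)$ and the indicator of each class, and which is stable under $f\mapsto(Q_\ell f_\ell)$. It is countable. Each $f\in\mathcal F$ is bounded, and $f_\ell(u)$ tends to a number $f(\infty)$ as $|u|\to\infty$, uniformly in $\ell$. Indeed, the generators have these properties and the operations preserve them.

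The points $\iota_\ell(u)=(f_\ell(u))_{f\in\mathcal F}$ and $\infty=(f(\infty))_{f\in\mathcal F}$ lie in a countable product of compact intervals, which we metrize. By diagonal extraction we may assume that, for each $k$, the image of the class $k$ under $\iota_\ell$ converges in the Hausdorff distance to a compact set $\Om_k$. The indicator coordinates separate these sets from each other and from $\infty$. The set $\Om_0$ is a single point, and $\Om_k$ shrinks to $\infty$ as $k\to\infty$. Hence $\Om=\{\infty\}\cup\bigcup_k\Om_k$ is compact, and its class function is continuous.

Let $\pi_\ell(u)$ be a point of $\Om_{|u|}$ nearest to $\iota_\ell(u)$. The distance between these two points tends to $0$ uniformly in $u$, and every point of $\Om$ is the limit of a sequence $\pi_\ell(u_\ell)$. Let $A$ be the coordinate indexed by $(A_\ell)$. Then the first limit in~\eqref{conv} holds.

For every coordinate function $f$ on $\Om$, there is a coordinate function $g$ such that $\|Q_\ell(f\circ\pi_\ell)-g\circ\pi_\ell\|_\infty\to0$. This relation determines $g$ on $\Om$, and we set $Qf=g$. The map $Q$ is linear over $\mathbb Q$, it is a contraction for the uniform norm, and $Q1=1$. By the Stone--Weierstrass theorem, the coordinate functions are dense among the continuous functions. So $Q$ extends to a Feller Markov kernel, and the second limit in~\eqref{conv} holds for every continuous $f$. Lastly, a fraction $1-k/\ell$ of the neighbors of a genotype of class $k$ have class $k+1$. Thus $Q$ sends $\Om_k$ into $\Om_{k+1}$, and by continuity it fixes $\infty$.

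\end{document}
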